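\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\DeclareMathOperator{\Var}{Var}

\title[Large spherical sets contain orthonormal bases]{Large spherical sets contain orthonormal bases:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zakharov proved, using spherical harmonics and hypercontractivity, that there is an absolute constant $c_0<1$ such that every subset of $S^{n-1}$ of measure at least $c_0$ contains an orthonormal basis. We give a short proof that uses only the Cauchy--Schwarz inequality and a parity argument on eighteen vectors in $\R^4$. The idea is to split $\R^n$ into two random orthogonal halves. The same splitting also removes the spherical harmonics from the proof of Zakharov's companion bound for sets with no $k$ pairwise orthogonal vectors.
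\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be the uniform probability measure on the unit sphere $S^{n-1}\subset\R^n$. We give a new proof of the main theorem of \cite{Z}.

\begin{theorem}[Zakharov]\label{main}
There is an absolute constant $c_0<1$ such that, for every $n\ge2$, every measurable set $A\subset S^{n-1}$ with $\mu(A)\ge c_0$ contains $n$ pairwise orthogonal vectors.
\end{theorem}

\subsection*{Previous results}
Averaging over a random orthonormal basis, an argument that goes back to Witsenhausen \cite{W}, shows that a set containing no orthonormal basis has measure at most $1-1/n$. For $n=3$, Czifra, D\'ucz, Madarasi, Varga and Zs\'amboki \cite{CDMVZ} recently improved this to $7/11$. The band $\{|x_1|<1/\sqrt n\}$ contains no orthonormal basis, so $c_0$ cannot be smaller than $0.68$; see \cite{G,Z}.

To my knowledge, Zakharov's is the only previous proof of Theorem~\ref{main}. It gives roughly $c_0=1-10^{-6}$. It chooses the basis one vector at a time, and must show that each step loses only $O(n^{-2})$ in density. For this it uses the expansion in spherical harmonics, estimates for Gegenbauer polynomials, the hypercontractive inequality, and an anticoncentration lemma for the quadratic part of $1_A$.

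\subsection*{What is new}
The proof in Section~\ref{sec:main} needs none of these tools and relies on no result from the literature. It gives $c_0=1-2^{-18}$. Let $t_n/n$ be the infimum of the measures of sets that meet every orthonormal basis. The trivial bound is $t_n\ge1$, and the theorem says that $t_n$ grows linearly. We make two observations.
\begin{enumerate}
\item Cutting a random basis in half gives $t_{2n}+\sqrt{t_{2n}}\ge 2t_n$. The trivial value $1$ is a fixed point of this recursion, but any larger starting value forces linear growth.
\item A Kochen--Specker configuration supplies such a starting value: $t_4\ge 10/9$.
\end{enumerate}
The configuration is due to Cabello, Estebaranz and Garc\'ia-Alcaine \cite{CEG}, and we reproduce it in full. That such configurations improve the trivial bound in a fixed dimension is noted, for $n=3$, in \cite{CDMVZ}. Second moments of counts along a random basis appear in \cite{GLTZ} and \cite{Z}, and repeated random halving is a familiar device elsewhere (see, e.g., \cite{R}). The new points are the recursion and the fact that it turns a gain in bounded dimension into a dimension-free bound.

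Zakharov also proved the following companion result.

\begin{theorem}[Zakharov]\label{second}
There is an absolute constant $c_1>0$ such that, for $2\le k\le n$, every measurable $A\subset S^{n-1}$ with no $k$ pairwise orthogonal vectors satisfies $\mu(A)\le\exp(-c_1\min\{\sqrt n,\,n/k\})$.
\end{theorem}

(For $k=2$, a proof of the sharp bound is given in the recent preprint \cite{IGPBF}.) Section~\ref{sec:second}, which is not needed for Theorem~\ref{main}, derives Theorem~\ref{second} from the same splitting. That argument still uses Gaussian hypercontractivity, but it needs no spherical harmonics or Gegenbauer polynomials.

\section{Proof of Theorem \ref{main}}\label{sec:main}

A \emph{random basis} $x_1,\dots,x_n$ is the list of columns of a Haar-random matrix in $O(n)$. Call a Borel set $B\subset S^{n-1}$ \emph{blocking} if it meets every orthonormal basis of $\R^n$, and put
\[
t_n=\inf\{\,n\mu(B): B\subset S^{n-1}\text{ is blocking}\,\}.
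\]
Since $n\mu(B)$ is the expected number of vectors of a random basis that lie in $B$, we have $t_n\ge1$.

Suppose that a measurable set $A$ contains no orthonormal basis. It has a Borel subset of the same measure, and the complement of that subset is blocking. Hence $\mu(A)\le 1-t_n/n$. It therefore suffices to prove that
\begin{equation}\label{goal}
t_n>2^{-18}\,n\qquad\text{for all }n.
\end{equation}

\begin{lemma}[Halving]\label{halving}
Let $n\ge2$, $a=\lfloor n/2\rfloor$ and $b=\lceil n/2\rceil$. Then
\[
t_n+\sqrt{t_n}\ \ge\ 2\min(t_a,t_b).
\]
\end{lemma}

\begin{proof}
Let $B$ be blocking and put $t=n\mu(B)$. Take a random basis and set
\[
M=\sum_{i\le a}1_B(x_i),\qquad N=\sum_{i>a}1_B(x_i),\qquad F=\operatorname{span}(x_1,\dots,x_a).
\]
Then $\E(M+N)=t$. The probability $q=\P(x_i,x_j\in B)$ is the same for all $i\ne j$, so expanding the square gives
\[
\E(M-N)^2=t+q\bigl(a(a-1)+b(b-1)-2ab\bigr)=t+q\bigl((a-b)^2-n\bigr)\le t.
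\]

Given $F$, the two parts of the basis are independent random bases of $F$ and $F^\perp$, because Haar measure is invariant under right multiplication by $O(a)\times O(b)$. Moreover, $B$ is blocking in at least one of $F$ and $F^\perp$. Otherwise each would have an orthonormal basis avoiding $B$, and the union of the two would be an orthonormal basis of $\R^n$ avoiding $B$. So for each $F$, either $\E[M\mid F]\ge t_a$ or $\E[N\mid F]\ge t_b$. In both cases $\E[\max(M,N)\mid F]\ge\min(t_a,t_b)$. Averaging over $F$ and using Cauchy--Schwarz, we get
\[
2\min(t_a,t_b)\le 2\,\E\max(M,N)=\E(M+N)+\E|M-N|\le t+\sqrt t.
\]
Now take the infimum over $B$.
\end{proof}

\begin{lemma}[Starting value]\label{start}
If $n\ge4$, then $t_n\ge n/(n-\frac25)>1$.
\end{lemma}

\begin{proof}
Each of the nine rows below is an orthogonal basis of $\R^4$. There are eighteen distinct vectors, and each lies in exactly two rows. The subscript names the other row.
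\[
\begin{array}{c|llll}
1&(0,0,0,1)_2&(0,0,1,0)_3&(1,1,0,0)_4&(1,-1,0,0)_7\\
2&(0,0,0,1)_1&(0,1,0,0)_3&(1,0,-1,0)_5&(1,0,1,0)_8\\
3&(0,0,1,0)_1&(0,1,0,0)_2&(1,0,0,-1)_6&(1,0,0,1)_9\\
4&(1,-1,1,-1)_5&(1,-1,-1,1)_6&(1,1,0,0)_1&(0,0,1,1)_7\\
5&(1,-1,1,-1)_4&(1,1,1,1)_6&(1,0,-1,0)_2&(0,1,0,-1)_8\\
6&(1,-1,-1,1)_4&(1,1,1,1)_5&(1,0,0,-1)_3&(0,1,-1,0)_9\\
7&(1,1,-1,1)_8&(1,1,1,-1)_9&(1,-1,0,0)_1&(0,0,1,1)_4\\
8&(1,1,-1,1)_7&(-1,1,1,1)_9&(1,0,1,0)_2&(0,1,0,-1)_5\\
9&(1,1,1,-1)_7&(-1,1,1,1)_8&(1,0,0,1)_3&(0,1,-1,0)_6
\end{array}
\]
Let $V\subset\operatorname{span}(e_1,\dots,e_4)$ consist of these eighteen vectors, normalized, and let $W=\{e_5,\dots,e_n\}$. Each normalized row together with $W$ is an orthonormal basis of $\R^n$. So a blocking set $B$ either meets $W$ or meets all nine rows. In the second case $|B\cap V|\ge5$, since four vectors meet at most eight rows. In both cases
\[
\tfrac15|B\cap V|+|B\cap W|\ge1.
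\]
Every rotation of $B$ is also blocking. Averaging this inequality over rotations gives $(\frac{18}5+n-4)\,\mu(B)\ge1$.
\end{proof}

\begin{proof}[Proof of \eqref{goal}]
For $j\ge0$ let $T_j=\min\{t_n:2^j\le n\le2^{j+1}\}$. The two lemmas give
\begin{equation}\label{rec}
T_{j+1}+\sqrt{T_{j+1}}\ge2T_j,\qquad T_2\ge1+\tfrac1{19}.
\end{equation}
First we move away from the fixed point. Since $\sqrt T\le(T+1)/2$, \eqref{rec} implies
\[
T_{j+1}-1\ge\tfrac43\,(T_j-1).
\]
Hence $T_{14}\ge1+\frac1{19}(\frac43)^{12}>2.6$, and so $\sqrt{T_{14}}-\frac54>0.36$.

Next, since $T+\sqrt T\le(\sqrt T+\frac12)^2$ and $7\le5\sqrt2$, \eqref{rec} implies
\[
\sqrt{T_{j+1}}-\tfrac54\ \ge\ \sqrt{2T_j}-\tfrac74\ \ge\ \sqrt2\,\bigl(\sqrt{T_j}-\tfrac54\bigr).
\]
Hence $T_j>0.36^2\cdot2^{j-14}>2^{j-17}$ for $j\ge14$. The bound $T_j>2^{j-17}$ also holds for $j<14$, because $T_j\ge1$. Thus $t_n>2^{j-17}\ge2^{-18}n$ whenever $2^j\le n\le2^{j+1}$.
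\end{proof}

This completes the proof of Theorem~\ref{main}, with $c_0=1-2^{-18}$.

\section{The companion bound}\label{sec:second}

We use two standard facts \cite[\S\S11.1--11.2]{O}. Let $K\subset\R^n$ be a Borel set of standard Gaussian measure $\alpha>0$. Let $g,g'$ be $r$-correlated standard Gaussian vectors, meaning that they are jointly Gaussian with cross-covariance $rI$. Then there are numbers $w_i\ge0$, depending only on $K$, such that
\begin{align}
\P(g,g'\in K)&=\alpha^2\Bigl(1+\sum_{i\ge1}w_ir^i\Bigr) &&(-1\le r\le1),\label{hermite}\\
\P(g,g'\in K)&\le\alpha^{2/(1+r)} &&(0\le r\le1).\label{hyper}
\end{align}
The first is the Hermite expansion. The second is Gaussian hypercontractivity applied to $1_K$.

For a subspace $F$, let $\mu_F$ be the uniform probability measure on its unit sphere. The use of hypercontractivity to control $\mu_F(A)$ for random $F$ goes back to Klartag and Regev \cite{KR}.

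\begin{lemma}\label{variance}
Let $L\ge1$, and let $A\subset S^{n-1}$ be a Borel set with $\mu(A)=\alpha\ge e^{-L}$. If $F$ is a uniformly random subspace of dimension $d\ge1$, then
\[
\Var\mu_F(A)\le4\alpha^2\bigl(e^{2L^2/d}-1\bigr).
\]
\end{lemma}

\begin{proof}
The cone $K=\{sx:s>0,\ x\in A\}$ has Gaussian measure $\alpha$. Realize $F$ as the column space of an $n\times d$ matrix $G$ with independent standard Gaussian entries. Let $u,v$ be uniform on $S^{d-1}$, independent of each other and of $G$, and put $Z=\P(Gu\in K\mid G)$. Given $F$, the law of $Gu$ is invariant under the orthogonal maps of $F$, so $\E[Z\mid F]=\mu_F(A)$. By Jensen's inequality,
\[
\E\,\mu_F(A)^2\le\E Z^2=\P(Gu,Gv\in K).
\]
Given $u$ and $v$, the vectors $Gu$ and $Gv$ are $\rho$-correlated, where $\rho=\langle u,v\rangle$. Since $\rho$ is symmetrically distributed and $\E\mu_F(A)=\alpha$, \eqref{hermite} gives
\[
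\Var\mu_F(A)\le\alpha^2\,\E h(\rho),\qquad\text{where } h(r)=\sum_{i\ge1}w_{2i}r^{2i}.
\]
By \eqref{hermite} and \eqref{hyper}, $h(r)\le e^{2L|r|}$ on $[-1,1]$. For $|r|\le1/L$ it follows that $h(r)\le L^2r^2h(1/L)\le8L^2r^2$. The function $4(\cosh z-1)$ is always at least $2z^2$, and is at least $e^z$ for $z\ge2$. Therefore
\[
h(r)\le4\bigl(\cosh(2Lr)-1\bigr)\qquad(-1\le r\le1).
\]
Finally, $\E\rho^{2i}=\frac{1\cdot3\cdots(2i-1)}{d(d+2)\cdots(d+2i-2)}$ is at most the corresponding moment of a centered Gaussian of variance $1/d$. Hence $\E\cosh(2L\rho)\le e^{2L^2/d}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
First let $A$, $\alpha$, $L$ be as in Lemma~\ref{variance}, with $n\ge6L^2$. Split a random basis as in Lemma~\ref{halving}. Both $F$ and $F^\perp$ have dimension at least $n/3$, and $e^z-1\le2z$ on $[0,1]$. So $\mu_F(A)$ and $\mu_{F^\perp}(A)$ have mean $\alpha$ and variance at most $48\alpha^2L^2/n$. By Cauchy--Schwarz applied to their covariance,
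\[
\int_A\mu_{x^\perp}(A)\,d\mu(x)=\P(x_1,x_n\in A)=\E\bigl[\mu_F(A)\mu_{F^\perp}(A)\bigr]\ge\alpha^2\Bigl(1-\frac{48L^2}n\Bigr).
\]
Consequently
\begin{equation}\label{slice}
\mu_{x^\perp}(A)\ge\alpha\,(1-48L^2/n)\qquad\text{for some }x\in A.
\end{equation}
This recovers Zakharov's slicing estimate for small sets, and we iterate it as he does.

Let $A$ have no $k$ pairwise orthogonal vectors. As before, we may assume that $A$ is Borel. Put $L=\frac1{400}\min\{\sqrt n,n/k\}$. If $L<1$, then Theorem~\ref{main} gives $\mu(A)\le1-2^{-18}\le\exp(-2^{-18}L)$.

Now let $L\ge1$, so that $k\le n/2$, and suppose that $\mu(A)\ge e^{-L/2}$. We may apply \eqref{slice} inside any subspace of dimension at least $n/2$ in which $A$ has density at least $e^{-L}$. It provides a vector of $A$ in that subspace such that passing to its orthogonal complement multiplies the density by at least
\[
1-96L^2/n\ \ge\ e^{-192L^2/n}\ \ge\ e^{-L/(2k)}.
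\]
Starting from $\R^n$, we can therefore take $k$ such steps without the density falling below $e^{-L}$. This produces $k$ pairwise orthogonal vectors in $A$, a contradiction. So $\mu(A)<e^{-L/2}$, and the theorem holds with $c_1=2^{-18}/400$.
\end{proof}

\end{document}
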